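\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hc}{\mathcal{H}^s_\infty}

\begin{document}
\title[Dual approximation on arbitrary affine subspaces]{Inhomogeneous dual approximation on affine subspaces without Diophantine conditions}
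\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-linear analytic inhomogeneous term, we prove a zero--full law of Khintchine--Groshev type for Hausdorff measures on every affine subspace of $\R^n$ of dimension at least two. No Diophantine condition is imposed on the subspace. The convergence case and the resulting dimension formula also hold for lines. For every analytic inhomogeneous term, linear or not, we determine exactly which subspaces obey the classical law.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{approximating function} is a non-increasing map $\psi:(0,\infty)\to(0,\infty)$. Given $\psi$ and a real function $\theta$, let $\cW^\theta_n(\psi)$ consist of the points $\by\in\R^n$ in the domain of $\theta$ at which
\begin{equation}\label{def}
|a_0+\by\cdot\ba+\theta(\by)|<\psi(\|\ba\|^n)
\end{equation}
has infinitely many solutions $(a_0,\ba)\in\Z\times(\Z^n\setminus\{\mathbf 0\})$. We write $\|\cdot\|$ for the supremum norm, $\langle\cdot\rangle$ for the distance to the nearest integer vector, $|X|$ for Lebesgue measure and $\cH^s$ for Hausdorff measure. The model for all that follows is the Khintchine--Groshev theorem, in the inhomogeneous form given in \cite{BaBeVe}.

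\begin{theorem}\label{KG}
Let $\theta\in C^2(\R^n)$. Then $\cW_n^\theta(\psi)$ has measure zero if $\sum\psi(k)$ converges, and full measure otherwise.
\end{theorem}

The same dichotomy holds on nondegenerate manifolds, by \cite{Ber,BKM,BBKM} when $\theta=0$ and by \cite{BaBeVe} for sufficiently smooth $\theta$. On an affine subspace it may fail, and the theory has been developed under arithmetic assumptions. Let $1\le d<n$ and let
\begin{equation}\label{param}
\mathscr H=\{(\bx,\tilde\bx A):\bx\in U\},\qquad \tilde\bx:=(1,\bx),
\end{equation}
where $U\subset\R^d$ is open and non-empty and $A$ is a real $(d+1)\times(n-d)$ matrix. Kleinbock \cite{K03,K08} described the extremal subspaces in terms of exponents $\omega_1(A),\dots,\omega_{n-d}(A)$. The first of these is $\omega(A;\mathbf0)$, where $\omega(A;\bm\theta)$ is the supremum of those $v$ for which $\langle A\bq+\bm\theta\rangle<\|\bq\|^{-v}$ infinitely often. Ghosh \cite{G} proved the homogeneous convergence theorem when all the $\omega_j(A)$ are less than $n$. The closest predecessor of the present paper is the following result of Beresnevich, Ganguly, Ghosh and Velani.

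\begin{theorem}[\cite{BGGV}]\label{BGGV}
Assume that $\omega_j(A)<n$ for $1\le j\le n-d$.
\begin{enumerate}
\item[(a)] Let $\theta|_{\mathscr H}$ be analytic and, if it has the form $\tilde\bx\bm\theta$, let $\omega(A;\bm\theta)<n$. If $\sum\psi(k)<\infty$, then $\cH^d(\cW_n^\theta(\psi)\cap\mathscr H)=0$.
\item[(b)] Let $\theta|_{\mathscr H}\in C^2$ and $s>d-1$. If $\sum k^{(d-s)/n}\psi(k)^{s+1-d}=\infty$, then $\cH^s(\cW_n^\theta(\psi)\cap\mathscr H)=\cH^s(\mathscr H)$.
\end{enumerate}
\end{theorem}

Huang \cite{Huang} has since shown that the higher exponents are not needed for extremality or for simultaneous approximation, and he asked whether the first exponent also suffices in the dual setting. We show that, when $\theta$ is not linear, no assumption on $A$ is needed at all. Part (a) is then true on every affine subspace and extends to Hausdorff measures. For a matching divergence statement the series has to be corrected, and we begin by describing the correction.

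\subsection{A series attached to the matrix}

Throughout,
\[
d-1<s\le d,\qquad \sigma:=s+1-d\in(0,1],\qquad w:=\frac{n+1}{\sigma}-1\ge n .
\]
For $Q\ge1$ and $\delta>0$ put
\[
N(Q,\delta):=\#\{\bq\in\Z^{n-d}:\|\bq\|\le Q,\ \langle A\bq\rangle\le\delta\}\ge1,
\]
and define
\begin{equation}\label{series}
S_s(A,\psi):=\sum_{h=1}^\infty h^{n-\sigma}\inf_{\delta\ge\psi(h^n)}\frac{\delta^\sigma}{N(h,\delta)},\qquad
S_s(\psi):=\sum_{h=1}^\infty h^{n-\sigma}\psi(h^n)^\sigma .
\end{equation}
The second series is the classical one: it converges together with the series in Theorem~\ref{BGGV}(b). Clearly $S_s(A,\psi)\le S_s(\psi)$. The denominator in $S_s(A,\psi)$ accounts for integer forms that nearly coincide on $\mathscr H$, and the infimum selects the most economical scale for a cover.

We say that $A$ is \emph{of type $w$} if
\begin{equation}\label{type}
\liminf_{\|\bq\|\to\infty}\|\bq\|^{w}\langle A\bq\rangle>0 .
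\end{equation}

\subsection{The main theorems}

We identify $\mathscr H$ with $U$ by \eqref{param}, regard $\theta$ as a function on $U$, and write $\cW\subset U$ for $\cW_n^\theta(\psi)\cap\mathscr H$. We call $\cW$ \emph{$\cH^s$-full} if $\cH^s(\cW\cap V)=\cH^s(V)$ for every open $V\subset U$. The function $\theta$ is \emph{linear} if $\theta(\bx)=\tilde\bx\bm\theta$ for a column $\bm\theta\in\R^{d+1}$. It is \emph{curved} if $\theta\in C^2(U)$ and the set where all its second derivatives vanish has Hausdorff dimension at most $d-1$. An analytic function on a connected $U$ is either linear or curved.

\begin{theorem}\label{conv}
Let $A$ be arbitrary and let $\theta$ be curved. If $S_s(A,\psi)<\infty$, then $\cH^s(\cW)=0$. In particular, if $\sum\psi(k)<\infty$, then $|\cW|=0$.
\end{theorem}

\begin{theorem}\label{div}
Let $A$ be arbitrary, let $\theta$ be curved and let $d\ge2$. If $S_s(A,\psi)=\infty$, then $\cW$ is $\cH^s$-full.
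\end{theorem}

The next statement includes lines and needs no curvature.

\begin{theorem}\label{divC1}
Let $d\ge1$ and $\theta\in C^1(U)$. Then $\cW$ is $\cH^s$-full in each of the following cases:
\begin{enumerate}
\item[(a)] $S_{s'}(A,\psi)=\infty$ for some $s'\in(s,d]$;
\item[(b)] $A$ is of type $w$ and $S_s(\psi)=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dim}
For all $d\ge1$, all $A$, all $\psi$ and all curved $\theta$,
\[
\dim\cW=\inf\big(\{s\in(d-1,d]:S_s(A,\psi)<\infty\}\cup\{d\}\big).
\]
\end{corollary}

Finally, we find the exact range of validity of the uncorrected law.

\begin{theorem}\label{classical}
Let $d\ge1$, fix $s\in(d-1,d]$, and let $\theta$ be curved or linear. The following are equivalent.
\begin{enumerate}
\item[(i)] For every approximating function $\psi$, the set $\cW$ is $\cH^s$-null when $S_s(\psi)<\infty$ and $\cH^s$-full when $S_s(\psi)=\infty$.
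\item[(ii)] The matrix $A$ is of type $w$ and, if $\theta$ is linear,
\begin{equation}\label{type+}
\liminf_{\|\bq\|\to\infty}\|\bq\|^{w}\langle A\bq+\bm\theta\rangle>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\noindent{\em Remarks}\/:
\begin{enumerate}
\item Since $w\ge n$, the inequalities $\omega_1(A)<n$ and $\omega(A;\bm\theta)<n$ imply \eqref{type} and \eqref{type+}. Thus Theorems~\ref{divC1} and \ref{classical} contain Theorem~\ref{BGGV}, with no reference to the higher exponents. Theorem~\ref{conv} also relaxes analyticity, a possibility raised in \cite{BGGV}.

\item Theorem~\ref{conv} is false for linear $\theta$, as $A=0$, $\theta=0$ shows. For $A=0$ we have $N(h,\delta)\asymp h^{n-d}$, and $S_s(A,\psi)$ reduces to the classical series for $\R^d$.

\item For curved $\theta$ one case is left open. If $d=1$, $A$ is not of type $w$, and $S_s(A,\psi)$ diverges at the critical exponent $s=\dim\cW$, we do not determine $\cH^s(\cW)$.

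\item The twisted problem, in which a matrix is fixed and the shift varies, has a parallel history. Kurzweil \cite{Kur} characterised the matrices obeying the classical law, and Fuchs and Kim \cite{FK} found a corrected series in dimension one. Kim and Neckrasov \cite{KN} obtained a Lebesgue measure criterion for all matrices and regular $\psi$. Their series, like ours, divides by a homogeneous counting function.
\end{enumerate}

\section{Counting lattice points}\label{count}

For $\bv=(a_0,\ba)=(\bp,\bq)\in\R^{d+1}\times\R^{n-d}$ set
\[
F_\bv(\bx):=a_0+(\bx,\tilde\bx A)\cdot\ba=\tilde\bx(\bp+A\bq),\qquad G_\bv:=F_\bv+\theta .
\]
The norm of an affine function is the supremum norm of its coefficients, so $\|F_\bv\|=\|\bp+A\bq\|$. Having fixed these functions and this norm, we are free to rotate the coordinates in $\R^d$.

All our statements are local. We work in a closed coordinate cube $B$ with $\hat B:=3^{n+2}B\subset U$. We call $B$ \emph{adapted} if $\theta\in C^2$ and $\partial_d^2\theta$ has no zero in $\hat B$. If $\theta$ is curved, then the interiors of countably many adapted cubes, each with its own coordinates, cover $U$ up to a set of dimension at most $d-1$. Implied constants may depend on $n,s,A,\theta,B$. We assume that $\psi\le1$, as we may on replacing $\psi$ by $\min\{\psi,1\}$.

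Let $\cK\subset\R^{n+1}$ be a symmetric convex body with successive minima $\lambda_i$. Let $\#\cK$ be its number of integer points, and let $V$ be the span of those points. We use two standard facts.
\begin{enumerate}
\item[(L1)] $\#\cK\ll L^{\dim V}\,\#(L^{-1}\cK)$ for $L\ge1$.
\item[(L2)] $\#\cK\asymp\prod_i\max\{1,\lambda_i^{-1}\}\asymp\operatorname{vol}(\cK\cap V)/\det(V\cap\Z^{n+1})$.
\end{enumerate}
For (L1), cover $\cK\cap V$ by translates of $(2L)^{-1}\cK$ and take differences. For (L2), see \cite{Henk} and Minkowski's second theorem. Define
\begin{align*}
M(Q,R)&:=\#\{\bv\in\Z^{n+1}:\|\bv\|\le Q,\ \|F_\bv\|\le R\},\\
M_\bx(Q,\delta)&:=\#\{\bv\in\Z^{n+1}:\|\bv\|\le Q,\ |F_\bv(\bx)|\le\delta\}.
\end{align*}
By (L1), multiplying an argument by a constant changes these counts by a bounded factor. This will be used without comment. For $Q\ge1$ we have
\begin{equation}\label{MN}
M(Q,R)\asymp\begin{cases}N(Q,R)&\text{if }R\le1,\\ Q^{n-d}R^{d+1}&\text{if }1\le R\le Q,\end{cases}
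\end{equation}
and $M_\bx(Q,\delta)\ll Q^n\delta$ for $\delta\ge1$. Subdividing the range of $\bq$, or of $F_\bv(\bx)$, and taking differences gives
\begin{equation}\label{pigeon}
N(Q,\delta)\ll (Q/Q')^{n-d}N(Q',\delta),\qquad M_\bx(Q,\delta)\ll(\delta/\delta')M_\bx(Q,\delta')
\end{equation}
for $1\le Q'\le Q$ and $\delta'\le\delta$.

\begin{lemma}\label{sep}
A $\delta$-separated set of functions $F_\bv$, with $\bv$ integral and $\|\bv\|\ll Q$, has $O(M(Q,R)/M(Q,\delta))$ elements in any ball of radius $R\ge\delta$.
\end{lemma}

\begin{proof}
The translates of $\{\bu\in\Z^{n+1}:\|\bu\|\le Q,\ \|F_\bu\|\le\delta/3\}$ by the vectors $\bv$ in question are disjoint. After subtracting one fixed $\bv$, all their points are counted by $M(O(Q),3R)$.
\end{proof}

For $0<\delta\le Q$ let
\[
m(Q,\delta):=\inf_{\delta\le R\le Q}\frac{Q^{n+1}(R/Q)^\sigma}{M(Q,R)} .
\]
By \eqref{MN}, the quotient is $\gg1$ when $R\ge1$ and is $\asymp1$ when $R=Q$. In particular $m\ll1$. Applying \eqref{pigeon} when $R<1$, we get
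\begin{equation}\label{growth}
m(Q,\delta)\gg\min\{1,(Q/Q')\,m(Q',\delta')\}
\end{equation}
for $1\le Q'\le Q$ and $\delta'\le\min\{\delta,1\}$. Put
\[
\delta_t:=\psi(2^{nt}),\qquad r_t:=2^{-t}\delta_t,\qquad m_t:=m(2^t,\delta_t).
\]
The infimum $\kappa(h)$ in \eqref{series} is non-increasing in $h$, and \eqref{MN} shows that $m_t\asymp\min\{1,2^{t(n+1-\sigma)}\kappa(2^t)\}$. By condensation,
\begin{equation}\label{cond}
S_s(A,\psi)<\infty\iff\sum_t2^{t(n+1-\sigma)}\kappa(2^t)<\infty\iff\sum_t m_t<\infty .
\end{equation}

Let $\gamma:=(n-d)/w$. Since $w\sigma=n+1-\sigma$, we have $\gamma<\sigma$.

\begin{lemma}\label{typelem}
Let $A$ be of type $w$. Then $S_s(A,\psi)$ and $S_s(\psi)$ converge together, and $\|F_\bv\|\gg\|\bv\|^{-w}$ for integral $\bv\ne\mathbf0$. For every affine function $P$ and every $c>0$,
\begin{equation}\label{recip}
\sum_{\|\bv\|\le Q,\ \|F_\bv+P\|\ge cQ^{-w}}\|F_\bv+P\|^{-\sigma}\ll_c Q^{n+1-\sigma}.
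\end{equation}
\end{lemma}

\begin{proof}
If $\langle A\bq\rangle=0$ with $\bq\neq\mathbf0$, the multiples of $\bq$ violate \eqref{type}. Hence $\langle A\bq\rangle\gg\|\bq\|^{-w}$ for all $\bq\neq\mathbf0$, which gives the bound on $\|F_\bv\|$. The vectors counted by $N(Q,R)$ are therefore $\gg R^{-1/w}$ apart, so
\[
N(Q,R)\ll1+(Q^wR)^\gamma .
\]
It follows that $m_t\asymp\min\{1,(2^{tw}\delta_t)^\sigma\}$, and this proves the claim about the series. At most $O(M(Q,R))$ terms of \eqref{recip} have $\|F_\bv+P\|\le R$. Sum over dyadic $R$, using the last display for $R\le1$ and \eqref{MN} for $R\geq1$.
\end{proof}

\section{Large and small gradients}\label{grad}

Let $\Hc$ denote Hausdorff content. If $\sum\Hc(E_t)<\infty$, then $\limsup E_t$ is $\cH^s$-null. We need two elementary covering estimates.
\begin{enumerate}
\item[(C1)] Let $G$ be $C^1$ on a cube $I$ of side $\ell$, and suppose that $|\partial_iG|\asymp\|\nabla G\|\asymp\lambda$ on $I$ for some $i$. Then $\Hc\{\bx\in I:|G(\bx)|\le\delta\}\ll\ell^{d-1}(\delta/\lambda)^\sigma$.
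\item[(C2)] If $P\neq0$ is affine, then $\{\bx\in B:|P(\bx)|\le\delta\}$ is covered by $O(r^{1-d})$ balls of radius $r=\min\{1,\delta/\|P\|\}$. Its content is thus $\ll(\delta/\|P\|)^\sigma$.
\end{enumerate}
Indeed, (C1) is trivial if $\delta/\lambda>\ell$. Otherwise the set meets $O(1)$ cubes in each $x_i$-row of a grid of mesh $\delta/\lambda$. The same argument gives (C2), since $\|\nabla P\|\asymp\|P\|$ if the set is non-empty and $\delta/\|P\|$ is small.

For $Q\ge1$ and $0<\delta\le1$ let
\[
E(Q,\delta):=\{\bx\in B:|G_\bv(\bx)|<\delta\text{ for some }\bv\in\Z^{n+1}\text{ with }\|\ba\|\le2Q\}.
\]
Then $\cW\cap B\subset\limsup E(2^t,\delta_t)$. Only vectors with $\|\bv\|\le CQ$ matter here, for a constant $C$. Let $\cF$ be a maximal $\delta$-separated subset of the corresponding functions $F_\bv$. For a constant $C_1$, the set $E(Q,\delta)$ is covered by the sets
\[
\{\bx\in B:|F(\bx)+\theta(\bx)|\le C_1\delta\},\qquad F\in\cF .
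\]
As in \cite{BKM,BGGV}, large gradients are treated separately. Fix a large constant $C_0$. Let $E_{large}$ be the union of these sets over $\|F\|>C_0$, and $E_{small}$ the union over $\|F\|\le C_0$.

If $\|F\|>C_0$ and the corresponding set is non-empty, then $\|\nabla F\|\asymp\|F\|$ and $\nabla F$ dominates $\nabla\theta$. By (C1), Lemma~\ref{sep} and \eqref{MN}, for any $\theta\in C^1$,
\begin{equation}\label{large}
\Hc(E_{large})\ll\sum_{\substack{R\text{ dyadic}\\ 1\le R\ll Q}}\frac{Q^{n-d}R^{d+1}}{N(Q,\delta)}\Big(\frac\delta R\Big)^\sigma\ll b(Q,\delta):=\frac{Q^{n+1-\sigma}\delta^\sigma}{N(Q,\delta)} .
\end{equation}

\section{Estimating the content of $E_{small}$}\label{smallsec}

The set $E_{small}$ can be large only if the graphs of many functions $-F_\bv$ are nearly tangent to that of $\theta$. We show that sums and differences of such functions would be too numerous. This is a discretised form of an argument with consecutive differences that is familiar from sumsets of convex sets; see \cite{RSSS}.

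\begin{proposition}\label{small}
If $B$ is adapted, then
\[
\Hc(E_{small})\ll\big(b(Q,\delta)/Q\big)^{1/2}\log^2(2/\delta).
\]
\end{proposition}

\begin{proof}
Put $\Pi:=Q^{n-d}/N(Q,\delta)$, so that $\Pi\delta^\sigma\le b(Q,\delta)/Q$. By Lemma~\ref{sep}, a $\delta$-separated set of functions $F_\bv$ with $\|\bv\|\ll Q$ and $\|F_\bv\|\ll1$ has $O(\Pi)$ elements.

Consider a pair $(\bx,F)\in B\times\cF$ with $\|F\|\le C_0$ and $|(F+\theta)(\bx)|\le C_1\delta$. Assign to it the least $\lambda$ of the form $2^j\delta^{1/2}$, $j\ge0$, with $\|\nabla(F+\theta)(\bx)\|\le\lambda$. Then $\lambda\ll1$, so $\lambda$ takes $O(\log(2/\delta))$ values. Fix one of them.

Tile $\R^d$ by cubes of side $c\lambda$. Here $c$ is so small that each cube $I$ meeting $B$ lies in $\hat B$, and $\nabla\theta$ varies by at most $\lambda/4$ on it. Let $\cF_I$ consist of those $F$ for which some pair $(\bx,F)$ with $\bx\in I$ is assigned $\lambda$. Call $I$ \emph{active} if $\cF_I\ne\emptyset$. For $F\in\cF_I$ we have
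\begin{equation}\label{tangent}
|F+\theta|\ll\lambda^2\quad\text{and}\quad\|\nabla(F+\theta)\|\ll\lambda\quad\text{on }I,
\end{equation}
and
\begin{equation}\label{onecube}
\Hc\{\bx\in I:|(F+\theta)(\bx)|\le C_1\delta\}\ll\lambda^{d-1}(\delta/\lambda)^\sigma .
\end{equation}
The last bound is trivial if $\lambda=\delta^{1/2}$. Otherwise it follows from (C1) and the minimality of $\lambda$.

Fix a row of cubes in the $x_d$-direction. Restrict all functions to the line through their centres, and let $z_I$ be the position of the centre of $I$ on that line. Split the active cubes of the row into $O(1)$ classes, so that the centres in one class are separated by a large multiple of $\lambda$. Let $I\ne J$ lie in one class, and let $F\in\cF_I$, $F'\in\cF_J$. Since $|\partial_d^2\theta|\asymp1$, Taylor's formula and \eqref{tangent} give
\begin{equation}\label{taylor}
|\partial_d(F-F')|\asymp|z_I-z_J|,\qquad |(F-F')(z_I)|\ll|z_I-z_J|^2 .
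\end{equation}
Let $I^+$ be the successor of $I$ in its class. Divide the class into groups according to the dyadic number $g\gg\lambda$ with $g\le z_{I^+}-z_I<2g$. The last cube forms a group by itself. There are $O(\log(2/\delta))$ groups, and we claim that each group $\cI$ satisfies
\begin{equation}\label{sumset}
\#\cI\cdot\sum_{I\in\cI}\#\cF_I\ll\Pi .
\end{equation}

This is clear for the last cube. In any other group the centres are $g$-separated. Fix an element $F_J\in\cF_J$ for every active $J$. To a triple $(I,F,J)$ with $I,J\in\cI$ and $F\in\cF_I$ attach
\[
\Phi:=F-F_{I^+}+F_J .
\]
This is a function $F_\bv$ with $\|\bv\|\ll Q$ and $\|F_\bv\|\ll1$. So it suffices to show that only $O(1)$ triples have $\Phi$ in a given ball of radius $\delta$. Note that $\delta\ll g^2\ll g$.

First, $\partial_d\Phi=-\partial_d\theta(z_J)+O(g)$. This confines $z_J$ to an interval of length $O(g)$, and leaves $O(1)$ choices of $J$. Given $J$, the function $F-F_{I^+}$ is known up to $O(\delta)$. By \eqref{taylor}, its slope has modulus $\asymp g$ and its value at $z_I$ is $O(g^2)$. This confines $z_I$ to an interval of length $O(g)$, and leaves $O(1)$ choices of $I$. Now $F$ is known up to $O(\delta)$, and $\cF$ is $\delta$-separated. This proves \eqref{sumset}.

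The part of $E_{small}$ arising from $\cI$ can be covered either by the cubes of $\cI$ or by means of \eqref{onecube}. Its content is therefore
\[
\ll\lambda^{d-1}\min\Big\{\lambda^\sigma\#\cI,\ (\delta/\lambda)^\sigma\sum_{I\in\cI}\#\cF_I\Big\}\ll\lambda^{d-1}(\Pi\delta^\sigma)^{1/2}.
\]
It remains to sum over the groups, the $O(\lambda^{1-d})$ rows and the values of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $B$ be adapted. By \eqref{cond} there are $\delta_t'\in[\delta_t,1]$ with $\sum b(2^t,\delta'_t)<\infty$. Replacing $\delta_t'$ by $\max\{\delta_t',2^{-t(n+2)/\sigma}\}$ preserves this, and makes $\log(2/\delta'_t)\ll t$. By \eqref{large} and Proposition~\ref{small},
\[
\sum_t\Hc\big(E(2^t,\delta_t')\big)\ll\sum_t\Big(b(2^t,\delta_t')+t^22^{-t/2}\,b(2^t,\delta_t')^{1/2}\Big)<\infty .
\]
Hence $\cH^s(\cW\cap B)=0$.
\end{proof}

\section{A criterion for full measure}\label{crit}

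In this section $\theta\in C^1$ and $Q=2^t$ is large. Fix a small constant $\ep>0$. Call $\ba\in\Z^n$, and every $\bv=(a_0,\ba)$ with $a_0\in\Z$, \emph{admissible} if
\[
\|\ba\|\le Q,\qquad \partial_1F_\bv\ge\ep Q,\qquad|\partial_iF_\bv|\le\ep\,\partial_1F_\bv\quad(1<i\le d).
\]
The linear map $\ba\mapsto\nabla F_\bv$ is onto $\R^d$, so there are $\asymp Q^n$ admissible $\ba$. They satisfy $\|\ba\|\asymp Q$, and $\partial_1G_\bv\asymp\|\nabla G_\bv\|\asymp Q$ on $\hat B$.

Let $Z_\bv:=\{\bx\in B:G_\bv(\bx)=0\}$ and let $\pi$ be the projection forgetting $x_1$, which is injective on $Z_\bv$. Define a measure on $B$ by
\[
\nu_t(X):=Q^{-n-1}\sum_{\bv\text{ admissible}}|\pi(X\cap Z_\bv)| .
\]
The measure on the right is $(d-1)$-dimensional, and is counting measure if $d=1$. Letting $a_0$ vary, we see that $\nu_t(I)\asymp|I|$ for every cube $I\subset B$ whose side exceeds a large multiple of $1/Q$.

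Let $\bx\in B$ and $r\le1$. If $Z_\bv$ meets the ball $B(\bx,r)$, then $|G_\bv(\bx)|\ll rQ$. Taking differences of such $\bv$ gives
\begin{equation}\label{ball}
\nu_t(B(\bx,r))\ll r^{d-1}Q^{-n-1}M_\bx(Q,rQ).
\end{equation}
Say that $\bx$ is \emph{$K$-regular} at level $t$ if
\begin{equation}\label{reg}
M_\bx(Q,rQ)\le K\,\frac{Q^{n+1}r^\sigma}{m(Q,rQ)}\qquad\text{for all }r\in[r_t,1].
\end{equation}
For large $K$ this inequality is automatic when $r\ge1/Q$.

\begin{proposition}\label{criterion}
Let $T\subset\mathbb N$ satisfy $\sum_{t\in T}m_t=\infty$. Suppose that for every $\tau>0$ there is $K$ such that, for all large $t\in T$, the points that are not $K$-regular at level $t$ have $\nu_t$-measure at most $\tau$. Then $\cW$ is $\cH^s$-full in the interior $B^\circ$.
\end{proposition}

The last step of the proof passes from content to measure in the manner of Falconer \cite{F} and He \cite{He}.

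\begin{proof}
\emph{Step 1.} We may assume that
\begin{equation}\label{thin}
m_t\le2^{(t-t')/2}m_{t'}\qquad(t,t'\in T,\ t'\le t).
\end{equation}
Indeed, keep only those $t'$ for which this holds for all later $t\in T$. Given any $t'\in T$, an index $t\ge t'$ in $T$ maximising $2^{-t/2}m_t$ is kept, and $m_{t'}\le2^{-(t-t')/2}m_t$. So the sum over the kept indices diverges.

\emph{Step 2.} Let $\Omega_k$ be the open set of $\bx\in B^\circ$ at which \eqref{def} has a solution with $\|\ba\|\ge k$. Then $\cW\cap B^\circ=\bigcap_k\Omega_k$. We claim that for each $\tau>0$ there is $c(\tau)>0$ such that, for all $k$,
\begin{equation}\label{P}
\Hc(\Omega_k\cap Y)\ge c(\tau)\qquad\text{whenever $Y\subset B$ is open and $|Y|\ge\tau$.}
\end{equation}
In this step implied constants may depend on $\tau$, but not on $Y$ or $k$.

Choose a finite union $Y'\subset Y$ of closed cubes with $|Y'|\ge\tau/2$. For a suitable $K=K(\tau)$ and all large $t\in T$, the restriction $\nu_t'$ of $\nu_t$ to the $K$-regular points of $Y'$ has mass $\asymp1$. Let $\mu_t$ be $m_t$ times the convolution of $\nu'_t$ with the uniform probability measure on $B(\mathbf0,cr_t)$. If $c$ is a small constant and $t$ is large, then $\mu_t$ is carried by $\Omega_k\cap Y$. By \eqref{ball} and \eqref{reg}, the measure $\mu_t$ and its density $f_t$ satisfy
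\begin{equation}\label{mut}
f_t\ll r_t^{s-d},\qquad \mu_t(B(\bx,r))\ll\frac{m_t\,r^s}{m(2^t,2^tr)}\quad(\bx\in\R^d,\ r_t\le r\le1).
\end{equation}

Take a finite set $T'\subset T$ of large indices with $\sum_{T'}m_t\asymp1$. Then $\mu:=\sum_{T'}\mu_t$ has mass $\asymp1$. Given $r\le1$, let $t'$ be the least element of $T'$ with $r_{t'}\le r$, if there is one. For $t\ge t'$ in $T'$, \eqref{growth} and \eqref{thin} give
\[
m(2^t,2^tr)\gg\min\{1,2^{t-t'}m_{t'}\}\ge\min\{1,2^{(t-t')/2}m_t\}.
\]
Consequently
\begin{equation}\label{key}
\sum_{t\in T',\ r_t\le r}\mu_t(B(\bx,r))\ll r^s\sum_{t\in T',\ t\ge t'}\big(m_t+2^{-(t-t')/2}\big)\ll r^s .
\end{equation}

If $s<d$, the indices with $r_t>r$ contribute $\ll\sum r^dr_t^{s-d}\ll r^s$, because $r_{t+1}\le r_t/2$. Thus $\mu(B(\bx,r))\ll r^s$ for all balls, and \eqref{P} follows.

If $s=d$, apply \eqref{key} with $r=r_{t'}$ and integrate with respect to $\nu'_{t'}$. This gives $\int f_{t'}\sum_{t\ge t'}f_t\ll m_{t'}$ for each $t'\in T'$. Hence $\int(\sum_{T'} f_t)^2\ll1$. The Cauchy--Schwarz inequality yields $|\Omega_k\cap Y|\gg1$, which is \eqref{P}.

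\emph{Step 3.} Let $s=d$. If $|B^\circ\setminus\Omega_k|>0$, then an open set $Y\supset B^\circ\setminus\Omega_k$ with $|Y\cap\Omega_k|$ small contradicts \eqref{P}. So every $\Omega_k$, and hence $\cW$, has full measure in $B$.

Now let $s<d$, and suppose that $\cH^s(\cW\cap V)<\infty$ for a non-empty open $V\subset B$. We use half-open dyadic cubes, and write $\ell(\cdot)$ for side length. For large $j$ there is a dyadic cube $D\subset V$ of side $2^{-j}$ with $\cH^s(\cW\cap D)=O(2^{-jd})=o(2^{-js})$. So $\cW\cap D$ is covered by disjoint dyadic cubes $D_i\subset D$ with $\sum\ell(D_i)^s<\ell(D)^s$.

Call a dyadic cube $D'\subset D$ \emph{light} if it lies in no $D_i$ and $\sum_{D_i\subset D'}\ell(D_i)^s<\ell(D')^s$. Then $D$ is light. We claim that, for every light $D'$ and every $k$, some light cube has its closure in $\Omega_k\cap(D')^\circ$.

Suppose not. Partition $\Omega_k\cap(D')^\circ$ into dyadic cubes whose closures lie in that set. None of them is light. Replace each one that lies in some $D_i$ by that $D_i$, which is contained in $D'$. We obtain a cover of $\Omega_k\cap(D')^\circ$ by disjoint dyadic cubes $C_j\subset D'$ with
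\[
\sum_j\ell(C_j)^s\le\sum_{D_i\subset D'}\ell(D_i)^s<\ell(D')^s .
\]
In particular $\tau:=|D'|-\sum|C_j|>0$. The open set $Y=(D')^\circ\setminus\bigcup_{j\le J}\overline{C_j}$ has measure at least $\tau$, while $\Hc(\Omega_k\cap Y)\ll\sum_{j>J}\ell(C_j)^s$. For large $J$ this contradicts \eqref{P}, and the claim follows.

Applying the claim with $k=1,2,\dots$ gives nested light cubes, with sides tending to zero, that contain a common point of $\cW\cap D$. This point belongs to some $D_i$, so the cubes eventually lie in $D_i$. They are then not light, a contradiction.
\end{proof}

\section{A nondivergence estimate for lattice point counts}\label{QND}

A continuous function $f$ is \emph{$(C,\alpha)$-good} on a set if, for every ball $J$ in that set and every $\eta>0$,
\[
\big|\{z\in J:|f(z)|<\eta\sup\nolimits_J|f|\}\big|\le C\eta^\alpha|J| .
\]
Affine functions are good with constants depending only on the dimension. The Euclidean norm of a vector of $(C,\alpha)$-good functions is $(C',\alpha)$-good, where $C'$ depends only on $C$, $\alpha$ and the number of components. For both facts see \cite[\S3]{KM} and \cite[\S3]{BKM}. We use the following theorem of Kleinbock and Margulis.

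\begin{theorem}[{\cite[Theorem 4.1]{KM}}]\label{KM}
Let $\mathfrak S$ be a partially ordered set whose chains have at most $k$ elements. Let $J\subset\R^j$ be a ball and $\rho>0$. Let $f_\Gamma$, $\Gamma\in\mathfrak S$, be continuous $(C,\alpha)$-good functions on $3^kJ$ with $\sup_J|f_\Gamma|\ge\rho$. Assume that at each point of $3^kJ$ only finitely many of them have $|f_\Gamma|<\rho$.

Then, for $0<\eta<1$, every $z\in J$ outside a set of measure $O_{j,k}(C\eta^\alpha|J|)$ admits a chain $\Sigma_z\subset\mathfrak S$ such that $\eta\rho\le|f_\Gamma(z)|\le\rho$ for $\Gamma\in\Sigma_z$, and $|f_\Gamma(z)|\ge\rho$ for every $\Gamma\notin\Sigma_z$ comparable with all members of $\Sigma_z$.
\end{theorem}

Fix $Q$ and $\delta$. For a subgroup $\Gamma\subset\Z^{n+1}$, let $\Delta_\bx(\Gamma)$ be its covolume for the quadratic form $Q^{-2}|\bv|_2^2+\delta^{-2}F_\bv(\bx)^2$, with $\Delta_\bx(\{\mathbf0\})=1$. Write $F_\bv(\bx)=\by(\bx)\cdot\bv$, and let $p_\Gamma$ be the orthogonal projection onto the span of $\Gamma$. Then
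\begin{equation}\label{covol}
\Delta_\bx(\Gamma)=Q^{-\operatorname{rank}\Gamma}\det(\Gamma)\big(1+Q^2\delta^{-2}|p_\Gamma\by(\bx)|_2^2\big)^{1/2}.
\end{equation}
This is the Euclidean norm of an affine map of $\bx$. By (L2) and Minkowski's second theorem,
\begin{equation}\label{alpha}
M_\bx(Q,\delta)\asymp\max_\Gamma\Delta_\bx(\Gamma)^{-1}.
\end{equation}
Here and below $\Gamma$ ranges over the primitive subgroups, including $\{\mathbf0\}$. The next lemma is in the spirit of de Saxc\'e's form of nondivergence \cite{dS}.

\begin{lemma}\label{nondiv}
Let $J$ be a ball and let $\varphi:3^{n+1}J\to\R^d$ be continuous. Suppose that $P\circ\varphi$ is $(C,\alpha)$-good for every affine $P$. Put $\rho:=\min_\Gamma\sup_{z\in J}\Delta_{\varphi(z)}(\Gamma)$. Then, uniformly in $Q$, $\delta$ and $K\ge1$,
\[
|\{z\in J:M_{\varphi(z)}(Q,\delta)>K/\rho\}|\ll_{C,\alpha}K^{-\alpha/(n+2)}|J| .
\]
\end{lemma}

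\begin{proof}
Note that $0<\rho\le1$. Apply Theorem~\ref{KM} to the non-zero primitive subgroups, with $f_\Gamma(z)=\Delta_{\varphi(z)}(\Gamma)$. Let $z$ admit a chain $\Gamma_1\subset\dots\subset\Gamma_l$. Put $\Gamma_{l+1}:=\Z^{n+1}$ and $\Delta:=\Delta_{\varphi(z)}$.

Let $\Gamma$ be primitive. Then $\Delta(\Gamma\cap\Gamma_1)\ge\eta\rho$. For $1\le i\le l$, the primitive closure $\Gamma_i'$ of $(\Gamma\cap\Gamma_{i+1})+\Gamma_i$ lies between $\Gamma_i$ and $\Gamma_{i+1}$. Hence $\Delta(\Gamma_i')\ge\eta\rho\ge\eta\Delta(\Gamma_i)$. The submodularity of covolume,
\[
\Delta(\Gamma\cap\Gamma_i)\,\Delta(\Gamma_i')\le\Delta(\Gamma\cap\Gamma_{i+1})\,\Delta(\Gamma_i),
\]
now gives $\Delta(\Gamma\cap\Gamma_{i+1})\ge\eta\Delta(\Gamma\cap\Gamma_i)$. So $\Delta(\Gamma)\ge\eta^{n+2}\rho$, and \eqref{alpha} completes the proof.
\end{proof}

We apply this first to Lebesgue measure. Let
\[
M^*(Q,\delta):=\sup_{R\ge\delta}\frac\delta R\,M(Q,R).
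\]

\begin{lemma}\label{leb}
There is $\beta>0$ such that, uniformly in $Q$, $\delta$ and $K\geq1$,
\[
|\{\bx\in\hat B:M_\bx(Q,\delta)>KM^*(Q,\delta)\}|\ll K^{-\beta}.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{nondiv} with the identity map and a ball $J\supset\hat B$. It suffices to show that $1/\rho\ll M^*(Q,\delta)$. Let $\Gamma$ attain $\rho$. We may assume that its rank $k$ is positive. Let $R$ be the larger of $\delta$ and the maximum of $\|F_\bv\|$ over $\bv$ in the span of $\Gamma$ with $|\bv|_2\le Q$. Since $\sup_J|F_\bv|\asymp\|F_\bv\|$, formula \eqref{covol} gives
\[
\rho\asymp Q^{-k}\det(\Gamma)R/\delta .
\]
The group $\Gamma$ has $\gg Q^k/\det(\Gamma)$ points with $|\bv|_2\le Q$, and $M(Q,R)$ counts them all. Hence $1/\rho\ll(\delta/R)M(Q,R)$.
\end{proof}

Regularity involves all scales at once. The following lemma reduces them to a bounded number.

\begin{lemma}\label{scales}
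Given $Q$ and $\delta_0\le1$, there is a set $\mathcal D\subset[\delta_0,1]$ with $O(1)$ elements such that, for all $\bx$,
\[
\sup_{\delta_0\le\delta\le1}\frac{M_\bx(Q,\delta)}{M^*(Q,\delta)}\ll\max_{\delta\in\mathcal D}\frac{M_\bx(Q,\delta)}{M^*(Q,\delta)} .
\]
\end{lemma}

\begin{proof}
The span $V$ of the vectors counted by $M(Q,R)$ grows with $R$, so it takes at most $n+2$ values. While $V$ is constant, (L2) gives
\[
M(Q,R)\asymp\det(V\cap\Z^{n+1})^{-1}\prod_i\min\{Q,R/\xi_i\},
\]
where the $\xi_i\ge0$ are the singular values of $\bv\mapsto F_\bv$ on $V$. Thus $(0,\infty)$ splits into $O(1)$ intervals, on each of which $M(Q,R)\asymp cR^j$ for some $c>0$ and some integer $j\ge0$.

On such an interval, $\sup_{R\ge\delta}M(Q,R)/R$ is comparable to a constant if $j\ge1$, and to the maximum of $c/\delta$ and a constant if $j=0$. So $[\delta_0,1]$ splits into $O(1)$ closed intervals, on each of which either $M^*(Q,\delta)$ or $M^*(Q,\delta)/\delta$ is constant up to a bounded factor. Let $\mathcal D$ consist of their endpoints. In the first case compare $\delta$ with the right endpoint, using the monotonicity of $M_\bx$. In the second compare it with the left endpoint, using \eqref{pigeon}.
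\end{proof}

\section{The divergence theory: proof of Theorem~\ref{div}}

Let $d\ge2$ and let $B$ be adapted. We transfer Lemma~\ref{leb} from Lebesgue measure to $\nu_t$. The point is that $Z_\bv$ bends by about $1/Q$, which is also the distance between the zero sets for consecutive values of $a_0$.

\begin{proposition}\label{transfer}
There is $\beta'>0$ such that, uniformly in $\delta$, $K\ge1$ and large $Q=2^t$,
\[
\nu_t\{\bx\in B:M_\bx(Q,\delta)>KM^*(Q,\delta)\}\ll K^{-\beta'} .
\]
\end{proposition}

\begin{proof}
Write $\bx=(x_1,\bx',z)$ with $z=x_d$, the variable $\bx'$ being absent if $d=2$. Let $J$ be the range of $z$ on $B$. Consider the pairs $(\bv,\bx')$, with $\bv$ admissible, for which $Z_\bv$ has a point with middle coordinates $\bx'$. For each $\ba$ and $\bx'$ there are $O(Q)$ such pairs.

For such a pair, the equation $G_\bv=0$ defines an arc $\varphi(z)=(h(z),\bx',z)$ with $|h'|\le2\ep$. As $\ep$ is small, the arc is defined on all of $3^{n+1}J$ and stays in $\frac12\hat B$. Implicit differentiation gives
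\[
h''=-\frac{\partial_d^2\theta+2h'\,\partial_1\partial_d\theta+(h')^2\,\partial_1^2\theta}{\partial_1G_\bv},
\]
so $|h''|\asymp1/Q$ when $\ep$ is small enough. Thus, for affine $P$, the function $f=P\circ\varphi$ satisfies $|f''|\asymp e:=|\partial_1P|/Q$. This has two consequences.

First, $f$ is $(C,1/2)$-good with a uniform $C$. Take an interval of length $\ell$ on which $\sup|f|=H>0$, and let $\eta<1/2$. If $H\ll e\ell^2$, the set where $|f|<\eta H$ has measure $\ll(\eta H/e)^{1/2}\ll\eta^{1/2}\ell$. If $H$ exceeds a large multiple of $e\ell^2$ and that set is non-empty, then $|f'|\gg H/\ell$ on the whole interval, and the measure is $\ll\eta\ell$. So Lemma~\ref{nondiv} applies to $\varphi$, with some $\rho=\rho(\bv,\bx')$.

Secondly, taking a second difference shows that $\sup_J|f|\gg|\partial_1P|/Q$. Hence $|P|\ll\sup_J|P\circ\varphi|$ throughout the strip
\[
\Sigma(\bv,\bx'):=\{(x_1,\bx',z):z\in J,\ |x_1-h(z)|\le1/Q\}\subset\hat B .
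\]
Apply this to the components of the affine map in \eqref{covol}, for a subgroup attaining $\rho$. By \eqref{alpha},
\begin{equation}\label{strip}
M_\bx(Q,\delta)\gg1/\rho(\bv,\bx')\qquad\text{for every }\bx\in\Sigma(\bv,\bx').
\end{equation}

Call a pair \emph{bad} if $1/\rho>K^{1/2}M^*(Q,\delta)$. For fixed $\ba$ and $\bx'$, the strips have area $\asymp1/Q$ and bounded overlap, because the arcs for different $a_0$ are $\gg1/Q$ apart. By \eqref{strip}, Lemma~\ref{leb} and Fubini's theorem, for each $\ba$ we have
\[
\int\#\{a_0:(\bv,\bx')\text{ is bad}\}\,d\bx'\ll QK^{-\beta/2}.
\]
So the bad pairs contribute $O(K^{-\beta/2})$ to $\nu_t$. On any other arc, $M_\bx>KM^*$ implies $M_\bx>K^{1/2}/\rho$. By Lemma~\ref{nondiv}, this holds for a set of $z$ of measure $\ll K^{-1/(4n+8)}$. Summing over $\bv$ and integrating over $\bx'$ finishes the proof.
\end{proof}

By Proposition~\ref{transfer} and Lemma~\ref{scales}, outside a set of $\nu_t$-measure $O(K^{-\beta'})$ we have $M_\bx(Q,\delta)\ll KM^*(Q,\delta)$ for all $\delta\in[\delta_t,1]$. Since $\delta/R\le(\delta/R)^\sigma$ for $R\ge\delta$, the definition of $m$ gives
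\[
M^*(Q,rQ)\ll\frac{Q^{n+1}r^\sigma}{m(Q,rQ)} .
\]
These points are therefore $O(K)$-regular. In view of \eqref{cond}, Proposition~\ref{criterion} applies with $T=\mathbb N$. This proves Theorem~\ref{div}.\qed

\section{Proofs of Theorem~\ref{divC1} and Corollary~\ref{dim}}

Without curvature, we verify regularity by passing from coarse scales to fine ones. At each scale we average over slabs, as in Kaufman's proof of the projection theorem \cite{Kau}.

Let $Q=2^t$ and $K$ be large, and put $r_*:=\max\{r_t,Q^{-(n+1)/\sigma}\}$. Consider the inequalities
\begin{equation}\label{target}
M_\bx(Q,rQ)\le KQ^{n+1}r^\sigma,\qquad r=2^jr_*\le1,\quad j\ge0 .
\end{equation}
We have $m(Q,rQ)\ll\min\{1,Q^{n+1}r^\sigma\}$ for every $r\le1$. So a point satisfying all of \eqref{target} is $O(K)$-regular. Let $X_r$ be the set of $\bx\in B$ for which $r$ is the largest scale at which \eqref{target} fails. It is empty unless $r<1/Q$. We must show that $\sum_r\nu_t(X_r)$ is small.

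By \eqref{ball} and the maximality of $r$, a ball of radius $r'\gg r$ meets $X_r$ in a set of $\nu_t$-measure $\ll K(r')^s$. Let $L\ge1$ and $Q':=Q/L$. If $\|\bu\|\le Q'$ and $F_\bu\neq0$, then $rQ'/\|F_\bu\|\gg r$. So (C2) gives
\begin{equation}\label{slab}
\nu_t\{\bx\in X_r:|F_\bu(\bx)|\le rQ'\}\ll K\big(rQ'/\|F_\bu\|\big)^\sigma .
\end{equation}

On the other hand, let $\bx\in X_r$. The body defining $M_\bx(Q,rQ)$ has volume $\ll Q^{n+1}r$ and contains more than $KQ^{n+1}r$ integer points. By (L2), these span a space of dimension at most $n$. Hence (L1) gives
\begin{equation}\label{many}
M_\bx(Q',rQ')\ge2c\,KL^{-n}Q^{n+1}r^\sigma
\end{equation}
for a constant $c>0$. Suppose that $R_0\ge0$ satisfies
\begin{equation}\label{half}
M(Q',R_0)\le c\,KL^{-n}Q^{n+1}r^\sigma .
\end{equation}
Then at least half of the vectors $\bu$ counted in \eqref{many} have $\|F_\bu\|>R_0$. Integrating over $X_r$ and using \eqref{slab}, we find that
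\begin{equation}\label{Xr}
\nu_t(X_r)\ll\frac1L\,(Q')^{-(n+1-\sigma)}\sum_{\|\bu\|\le Q',\ \|F_\bu\|>R_0}\|F_\bu\|^{-\sigma}.
\end{equation}

\subsection{Case (a)}
Put $\zeta:=(s'-s)/2$. By \eqref{cond} with $s'$ in place of $s$, there is an infinite set $T$ of large $t$ for which
\[
M(Q,R)\le t^2Q^{n+1}(R/Q)^{\sigma+2\zeta}\le Q^{n+1-\sigma-\zeta}R^\sigma\qquad(\delta_t\le R\le1).
\]
In particular $m_t\asymp1$ on $T$. Take $L=Q^{\zeta/(n+1)}$ and $R_0=rQ$. Then \eqref{half} holds.

The terms of the sum in \eqref{Xr} with $\|F_\bu\|\le1$ fall into $O(t)$ dyadic ranges. They contribute $\ll tQ^{n+1-\sigma-\zeta}$, which is at most $(Q')^{n+1-\sigma}$ for large $t$. The other terms contribute $\ll(Q')^{n+1-\sigma}$, by \eqref{MN}. Hence $\sum_r\nu_t(X_r)\ll t/L\to0$, and Proposition~\ref{criterion} applies.

\subsection{Case (b)}
By Lemma~\ref{typelem}, $\sum m_t=\infty$ and $M(Q',0)=1$. For $r=2^jr_*$ take $R_0=0$ and $L=(cK2^{j\sigma})^{1/n}$. Since $Q^{n+1}r^\sigma\ge2^{j\sigma}$, condition \eqref{half} holds. By Lemma~\ref{typelem}, the sum in \eqref{Xr} is $\ll(Q')^{n+1-\sigma}$; it is empty if $Q'<1$. So
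\[
\sum_r\nu_t(X_r)\ll\sum_{j\ge0}(K2^{j\sigma})^{-1/n}\ll K^{-1/n}.
\]
Proposition~\ref{criterion} applies with $T=\mathbb N$. This proves Theorem~\ref{divC1}.\qed

\subsection{The dimension formula}
By Theorems~\ref{conv} and \ref{divC1}(a), $\dim\cW\le s$ if $S_s(A,\psi)$ converges and $\dim\cW\ge s$ if it diverges. It remains to check that $\dim\cW\ge d-1$. Each $\Omega_k$ contains $Z_\bv\cap B^\circ$ for all admissible $\bv$ of large level. It is therefore dense in every segment of $B^\circ$ parallel to the $x_1$-axis. By Baire's theorem $\cW$ meets every such segment, which gives the bound.\qed

\section{The classical law: proof of Theorem~\ref{classical}}

\subsection{Sufficiency}
Assume (ii). The divergence statement is Theorem~\ref{divC1}(b). For curved $\theta$ the convergence statement follows from Theorem~\ref{conv}.

Let $\theta$ be linear. Then $G_\bv$ is affine, and \eqref{type+} gives $\|G_\bv\|\gg\|\bv\|^{-w}$ for all but finitely many $\bv$. Let $t$ be large. By (C2) and \eqref{recip}, the points of $B$ at which \eqref{def} has a solution with $2^t\le\|\ba\|<2^{t+1}$ form a set of content $\ll2^{t(n+1-\sigma)}\delta_t^\sigma$. This is summable if $S_s(\psi)<\infty$.

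\subsection{Necessity}
We use step functions. Given integers $Q_k\ge2Q_{k-1}$ and a non-increasing sequence $\ep_k\in(0,1]$, put $\psi(h^n):=\ep_kQ_k^{-w}$ for $Q_{k-1}<h\le Q_k$. Then
\begin{equation}\label{step}
S_s(\psi)\asymp\sum_k\ep_k^\sigma,\qquad\cW\cap B\subset\limsup_k E(Q_k,\ep_kQ_k^{-w}).
\end{equation}

Suppose first that $\theta$ is linear and \eqref{type+} fails. Choose $\bv_k=(a_{0,k},\ba_k)$ with $Q_k:=\|\ba_k\|$ growing rapidly and $\|G_{\bv_k}\|\le4^{-k}Q_k^{-w}$. With $\ep_k=2^{-k}$ we get $S_s(\psi)<\infty$ and $\cW=U$. So (i) fails.

From now on suppose that \eqref{type} fails. We construct $\psi$ with $S_s(\psi)=\infty$ and $\cH^s(\cW\cap B)=0$. Taking multiples of good approximations $\bq$ shows that, for every $\ep>0$, the function $N(Q,\ep Q^{-w})$ is unbounded as $Q$ runs through the powers of $2$.

If $\theta$ is curved, let $B$ be adapted. Take $\ep_k=1$ and choose $Q_k$ with $N(Q_k,Q_k^{-w})\ge2^k$. Then $b(Q_k,Q_k^{-w})\le2^{-k}$. By \eqref{large}, Proposition~\ref{small} and \eqref{step}, this $\psi$ has the required properties.

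There remains the case where $\theta$ is linear and \eqref{type+} holds. No $G_\bv$ vanishes identically, since otherwise \eqref{type} and \eqref{type+} would be equivalent. Hence
\begin{equation}\label{far}
\|G_\bv\|\gg Q^{-w}\qquad\text{whenever }\|\bv\|\ll Q .
\end{equation}

Fix $\ep\in(0,1)$. Call a power $Q$ of $2$ a \emph{record} if $N(Q,\ep Q^{-w})$ is at least as large as at all smaller powers of $2$. There are infinitely many records, and $N(Q,\ep Q^{-w})\to\infty$ along them. Let $Q$ be a record and $\delta=\ep Q^{-w}$. We claim that
\begin{equation}\label{record}
N(Q,R)\ll(R/\delta)^\gamma N(Q,\delta)\qquad(R\ge\delta).
\end{equation}
If $Q(\delta/R)^{1/w}<1$, this follows from $N(Q,R)\ll Q^{n-d}$. Otherwise let $Q'$ be the largest power of $2$ not exceeding $Q(\delta/R)^{1/w}$. Then $R\le\ep(Q')^{-w}$, so $N(Q',R)\le N(Q,\delta)$, and \eqref{pigeon} gives the claim.

In the notation of \S\ref{grad}, $E_{small}$ is the union of the sets $\{\bx\in B:|P(\bx)|\le C_1\}$, where $P$ runs through
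\[
\mathcal P_Q:=\{(F+\theta)/\delta:F\in\cF,\ \|F\|\le C_0\}.
\]
By \eqref{far}, every $P\in\mathcal P_Q$ has norm $\gg1/\ep$. By \eqref{record} and Lemma~\ref{sep}, for each $D\ge1$ only $O(D^\gamma)$ of them have norm at most $D$. The constants are independent of $\ep$, so
\begin{equation}\label{tails}
\sum_{P\in\mathcal P_Q}\|P\|^{-\sigma}\ll\ep^{\sigma-\gamma},\qquad\sum_{P\in\mathcal P_Q,\ \|P\|>D}\|P\|^{-\sigma}\ll D^{\gamma-\sigma}.
\end{equation}

Choose $D$ with $D^{\gamma-\sigma}=\ep^2$. Round the coefficients of each $P\in\mathcal P_Q$ with $\|P\|\le D$ to the nearest integers. Only finitely many sets of rounded functions are possible, so one of them arises from infinitely many records $Q$. Fix one such record $Q^*$. For each of the others, every $P\in\mathcal P_Q$ with $\|P\|\le D$ lies within distance $1$ of $\mathcal P_{Q^*}$. The corresponding part of $E_{small}$ is thus contained in
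\[
Y_\ep:=\bigcup_{P\in\mathcal P_{Q^*}}\{\bx\in B:|P(\bx)|\le C_2\}
\]
for a constant $C_2$. By (C2), \eqref{tails} and \eqref{large}, there are therefore infinitely many powers $Q$ of $2$ with
\[
\Hc\big(E(Q,\ep Q^{-w})\setminus Y_\ep\big)\ll\ep^2,\qquad\text{while}\qquad\Hc(Y_\ep)\ll\ep^{\sigma-\gamma}.
\]

Now build the sequence $(Q_k,\ep_k)$ in blocks. The $j$th block has $\ep_k=2^{-j}$ and uses $2^j$ such values of $Q$, each larger than all earlier ones. Then $\sum\ep_k^\sigma=\sum_j2^{j(1-\sigma)}=\infty$. The union of the sets $E(Q_k,\ep_kQ_k^{-w})$ over the $j$th block has content $\ll2^{-j(\sigma-\gamma)}+2^{-j}$, which is summable. By \eqref{step}, $S_s(\psi)=\infty$ and $\cH^s(\cW\cap B)=0$. So (i) fails, and the proof of Theorem~\ref{classical} is complete.\qed

\end{document}
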